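\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gH}{\mathbb{H}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of source localisation for strongly transient walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goenka, Keevash and Przyby\l{}owski showed that the starting vertex of a strongly transient simple random walk on a vertex-transitive graph can be guessed from its trace, with probability bounded away from $0$, by choosing an endpoint of a random diametrical path. We give a short proof of this theorem that uses no cut-edges. A covering argument and the ergodic theorem show that one endpoint is visited within a bounded time, and a re-routing of the walk turns that endpoint into the source.
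\end{abstract}

\subjclass[2020]{Primary: 60G50; Secondary: 60C05}
\keywords{Random walk, source detection, trace, last visit, strong transience.}

\maketitle

\section{Introduction}
\label{sec:intro}

A randomly growing structure often carries some memory of where it began. How much of this can be read from a single late observation has been studied for rumours spreading through a network \cite{ShZ} and for growing random trees \cite{BDL}, among other models. Goenka, Keevash and Przyby\l{}owski \cite{GKP} recently took up the question for the simple random walk (SRW). They found that the starting point is forgotten on recurrent vertex-transitive graphs, but can be guessed with positive probability on strongly transient ones. This note gives a simpler proof of the latter statement, which is their main theorem.

\subsection{Localisation for the SRW}

Fix an infinite vertex-transitive graph $\gH$ of finite degree $\Delta$. Let $(X_n)_{n\ge0}$ be the SRW on $\gH$, with law $\PP_v$ when its \emph{source} $X_0$ is $v$, and let $\tau=\inf\{n\ge1: X_n=X_0\}$. We call $\gH$ \emph{strongly transient} if
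\[
  \rho:=\PP_v(\tau<\infty)<1
  \qquad\text{and}\qquad
  \mu:=\EE_v[\tau\mid\tau<\infty]<\infty .
\]
The \emph{trace} $G_n$ has vertices $X_0,\dots,X_n$ and edges $\{X_i,X_{i+1}\}$ for $0\le i<n$. A path in a finite connected graph $G$ is \emph{diametrical} if it is a shortest path between two vertices at distance $\diam(G)$. The estimator $\Psi(G)$ is a uniformly random endpoint of a uniformly random diametrical path of $G$.

\begin{theorem}[{\cite[Theorem 1.1]{GKP}}]
\label{thm:main}
Let $\gH$ be an infinite, vertex-transitive, strongly transient graph of finite degree. Then
\[
  \liminf_{n\to\infty}\PP_v\big(\Psi(G_n)=v\big)>0 .
\]
This applies in particular to $\gH=\ZZ^d$ for every $d\ge5$.
\end{theorem}

\subsection{Overview of ideas and methods}

The only earlier proof that we know is the one in \cite{GKP}. It rests on the cut-edges of the two-sided walk, a classical tool for studying traces in high dimensions \cite{ET,Cro}. One first shows that cut-edges have positive density, which gives a lower bound on the Ces\`aro averages of the probability that the diameter grows at step $n$. One then proves that diametrical paths contain almost all cut-edges, deduces that this probability varies slowly in $n$, removes the averaging by a lemma on real sequences, and finally reverses time.

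We use none of these steps. Instead, we give each vertex its \emph{span}, the interval of time from its first visit to its last. If the earlier endpoint of a diametrical path is visited at time $s$, then the triangle inequality shows that $\{0,\dots,s\}$ is covered by a family of spans with no more members than the length of its longest member. Strong transience makes the lengths integrable, so such a family has $o(s)$ members, and hence total length $o(s)$. This is impossible for large $s$. Therefore $\Psi(G_n)$ has a good chance of being among the first few vertices of the walk. Any one of these vertices can be made the source, without changing the trace, at the cost of a constant factor in probability.

The closest antecedents of both halves are in \cite{GKP}. That an endpoint lies near the source is shown there for the high accuracy problem (Lemmas 3.3 and 3.5), by comparing distances across cut-edges and using a variance estimate. We make the same comparison across a span, which always exists. Re-routings that preserve the trace are used there for \emph{upper} bounds on the success probability, whereas we use one for a lower bound. Comparing a walk with its re-rooted version by backtracking is also familiar from \cite[Section 4]{BC}, and the link between strong transience and moments of last visit times is well known \cite{SW,LMW}.

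Our proof only shifts time forwards. The argument in \cite{GKP} also uses that reversing the walk preserves its law up to automorphisms. This holds on Cayley graphs but not on all vertex-transitive graphs \cite[Example 1]{BC}, and the exceptions need no special treatment here.

\subsection{Further results}

Two more results of \cite{GKP} follow quickly from our approach. Neither is needed for Theorem~\ref{thm:main}, and in both $\gH$ is as in that theorem.

The first is the high accuracy theorem \cite[Theorem 1.4]{GKP}, stated there for $\ZZ^d$. For even $K$, the estimator $\Lambda_K(G)$ picks a uniformly random pair of vertices at distance $\diam(G)$ and returns the $K/2$ vertices of $G$ nearest to each of them (or all of $G$, if it has fewer vertices).

\begin{theorem}
\label{thm:accuracy}
For every $\varepsilon>0$ there is $K$ such that $\PP_v(v\in\Lambda_K(G_n))\ge1-\varepsilon$ for all $n$.
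\end{theorem}

The second is the explicit constant that the proof in \cite{GKP} provides. Call $k$ a \emph{cut time} if $\{X_0,\dots,X_k\}$ and $\{X_{k+1},X_{k+2},\dots\}$ are disjoint. The probability of this event is non-increasing in $k$, and we write $c$ for its limit. On a Cayley graph, reversing the first $k$ steps shows that $c$ is the cut-edge probability $c(\gH)$ of \cite{GKP}.

\begin{theorem}
\label{thm:constant}
We have $\liminf_{n\to\infty}\PP_v(\Psi(G_n)=v)\ge c/2$.
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:accuracy} and~\ref{thm:constant} are deduced in Section~\ref{sec:variants}, and Section~\ref{sec:conclude} comments on the limits of the method.

\section{Proof of the main result}
\label{sec:main}

\subsection{Notation}

We fix $v$ and write $\PP=\PP_v$. By transience, almost surely every vertex is visited finitely often, and we work on this event. For a visited vertex $x$, its \emph{span} $I(x)$ is the set of integers from the time of the first visit to $x$ to the time of the last, inclusive. Spans refer to the infinite walk, so they do not depend on $n$. For $i\ge0$, put
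\[
  w_i=\max\{j\ge i: X_j=X_i\}-i+1 .
\]
Thus $|I(x)|=w_i$ when $i$ is the time of the first visit to $x$. We call a time $s\ge0$ \emph{heavy} if there is a set $A\subseteq\{0,\dots,s\}$ with
\begin{equation}
\label{eq:heavy}
  |A|\le\max_{i\le s}w_i
  \qquad\text{and}\qquad
  \sum_{i\in A}w_i>s .
\end{equation}

We use Birkhoff's ergodic theorem in the following form \cite[Theorem 6.2.1]{Dur}: if $(Y_i)_{i\ge0}$ is stationary and $\EE|Y_0|<\infty$, then $s^{-1}\sum_{i=0}^sY_i$ converges almost surely to an integrable random variable with mean $\EE[Y_0]$. Ergodicity is not required.

\subsection{Localisation for strongly transient walks}

We show that the earlier endpoint of a diametrical path is visited only at heavy times (Lemma~\ref{lem:cover}), that there are finitely many heavy times (Lemma~\ref{lem:finite}), and that an early vertex can be exchanged for the source (Lemma~\ref{lem:reroute}). The first lemma is deterministic.

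\begin{lemma}
\label{lem:cover}
If $0\le s\le t\le n$ and $X_s$, $X_t$ are at distance $\diam(G_n)$ in $G_n$, then $s$ is heavy.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_r$ be a shortest path in $G_n$ from $X_0$ to $X_t$. Neighbours in $G_n$ are visited at some two consecutive times, so each set $U_j=I(x_0)\cup\dots\cup I(x_j)$ is an interval of integers starting at $0$. As $U_r$ contains $t$, it contains $s$. Let $k$ be minimal with $s\in U_k$. Then $s\in I(x_k)$, and the spans of $x_0,\dots,x_{k-1}$ end before $s$. Hence the times of the first visits to $x_0,\dots,x_k$ form a set $A\subseteq\{0,\dots,s\}$ of size $k+1$, and $\sum_{i\in A}w_i\ge|U_k|>s$.

It remains to bound $k$. With distances measured in $G_n$,
\[
  k+\dist(x_k,X_t)=\dist(X_0,X_t)\le\dist(X_s,X_t)\le\dist(X_s,x_k)+\dist(x_k,X_t).
\]
Let $i\le s$ be the time of the first visit to $x_k$. The walk goes from $x_k$ to $X_s$ in $s-i$ steps, and $s\in I(x_k)$, so $k\le\dist(X_s,x_k)\le s-i<w_i$. Thus $|A|\le w_i$.
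\end{proof}

\begin{lemma}
\label{lem:finite}
Almost surely, only finitely many times are heavy.
\end{lemma}

\begin{proof}
The variable $w_i$ depends only on which of $X_i,X_{i+1},\dots$ coincide, so $(w_i)_{i\ge0}$ is stationary by the Markov property and vertex-transitivity. Moreover, $w_0-1$ is the total duration of the completed excursions from $v$. The $j$th excursion is completed with probability $\rho^j$, and given this, its mean duration is $\mu$. Hence $\EE[w_0]=1+\mu\sum_{j\ge1}\rho^j<\infty$.

If $s$ is heavy, then splitting the sum in \eqref{eq:heavy} at any level $L\in\mathbb{N}$ gives
\begin{equation}
\label{eq:split}
  s<L\max_{i\le s}w_i+\sum_{i=0}^{s}w_i\ind\{w_i>L\}.
\end{equation}
By the ergodic theorem, the averages of the $w_i$ converge almost surely to a finite limit. So $w_s=o(s)$, and the first term on the right of \eqref{eq:split} is $o(s)$. By the same theorem, the second term is almost surely $(Z_L+o(1))s$, where $Z_L\ge0$ has mean $\EE[w_0\ind\{w_0>L\}]$. This mean tends to $0$ as $L\to\infty$, so by Markov's inequality, almost surely $Z_L<1$ for some $L$. For that $L$, inequality \eqref{eq:split} fails for all large $s$.
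\end{proof}

Let $M$ be the largest heavy time (note that $0$ is always heavy). The two lemmas give the following.

\begin{proposition}
\label{prop:early}
Almost surely $M<\infty$, and for every $n$, every diametrical path of $G_n$ has an endpoint in $\{X_0,\dots,X_M\}$.
\end{proposition}

Now let $a_n=\PP_v(\Psi(G_n)=v)$. By vertex-transitivity, $a_n$ does not depend on $v$.

\begin{lemma}
\label{lem:reroute}
For $0\le s\le m\le n$ and any vertex $x$, we have $\PP\big(\Psi(G_n)=X_s=x\big)\le\Delta^m a_{n+m}$.
\end{lemma}

\begin{proof}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a walk with $\gamma_0=v$ and $\gamma_s=x$. Form a new walk $\gamma^*$ which starts at $x$, retraces $\gamma_s,\gamma_{s-1},\dots,\gamma_0$, then follows all of $\gamma$, and finally spends $m-s$ steps going back and forth along the last edge of $\gamma$. It has $n+m$ steps and the same trace $G(\gamma)$ as $\gamma$. The map $\gamma\mapsto\gamma^*$ is injective, as $\gamma$ is the part of $\gamma^*$ between times $s$ and $s+n$. Summing over all such $\gamma$,
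\[
  a_{n+m}=\PP_x\big(\Psi(G_{n+m})=x\big)
  \ge\sum_\gamma\Delta^{-n-m}\,\PP\big(\Psi(G(\gamma))=x\big)
  =\Delta^{-m}\,\PP\big(\Psi(G_n)=X_s=x\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m\ge1$ with $\PP(M\le m)\ge1/2$, and let $n\ge m$. Given any walk with $M\le m$, Proposition~\ref{prop:early} shows that $\Psi(G_n)\in\{X_0,\dots,X_m\}$ with probability at least $1/2$. There are at most $1+\Delta+\dots+\Delta^m\le\Delta^{m+1}$ pairs $(s,x)$ with $s\le m$ and $\PP(X_s=x)>0$. So Lemma~\ref{lem:reroute} gives
\[
  \frac14\le\PP\big(\Psi(G_n)\in\{X_0,\dots,X_m\}\big)\le\Delta^{2m+1}a_{n+m}.
\]
Hence $\liminf_n a_n\ge\Delta^{-2m-1}/4>0$.

Finally, on $\ZZ^d$ the local central limit theorem \cite[Theorem 1.2.1]{Law} gives $\PP(X_n=v)=O(n^{-d/2})$. For $d\ge5$ this makes $\sum_n n\,\PP(X_n=v)$ finite, so $\rho<1$ and $\mu<\infty$.
\end{proof}

\section{Variants of localisation for the SRW}
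\label{sec:variants}

This section draws two further consequences from Proposition~\ref{prop:early}.

\subsection{High accuracy source localisation}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Choose $m$ with $\PP(M\le m)\ge1-\varepsilon$. If $M\le m$, then the source is within distance $m$ in $G_n$ of one of the two vertices picked by $\Lambda_K$. A ball of radius $m$ has at most $\Delta^{m+1}$ vertices, so $K=2\Delta^{m+1}$ suffices.
\end{proof}

\subsection{The explicit constant}

We keep the telescoping sum of \cite[Lemma 2.2]{GKP}, but Proposition~\ref{prop:early} now shows directly that its terms converge.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume $c>0$. The event $E$ that there are infinitely many cut times then has probability at least $c$. By transience, deleting an initial segment of the walk affects only finitely many cut times. So $\PP(E\mid X_0,\dots,X_n)=\PP(E)$ for every $n$, and L\'evy's zero--one law gives $\PP(E)=1$.

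Let $G_n'$ be the trace of $X_1,\dots,X_n$, and put $\xi_n=\diam(G_n)-\diam(G_n')$. Either $G_n$ has the same vertices as $G_n'$, in which case $\xi_n\le0$, or it is $G_n'$ with the leaf $X_0$ attached. Hence $\xi_n\le1$, and if $\xi_n=1$, then every diametrical path of $G_n$ ends at $X_0$. In particular, $a_n\ge\PP(\xi_n=1)/2$.

Each cut time $k<n$ contributes its own edge $\{X_k,X_{k+1}\}$ to every path from $X_0$ to $X_n$ in $G_n$. Also, $\diam(G_j')$ has the same law as $\diam(G_{j-1})$. Therefore
\begin{equation}
\label{eq:telescope}
  \sum_{j=1}^n\PP(\xi_j=1)\ge\sum_{j=1}^n\EE[\xi_j]=\EE[\diam(G_n)]\ge cn .
\end{equation}

We claim that $\xi_n$ is almost surely eventually constant. Apply Proposition~\ref{prop:early} to the walk and to its shift by one step. This gives a cut time $k\ge1$ such that, for all $n$, every diametrical path of $G_n$ or $G_n'$ has an endpoint in $\{X_0,\dots,X_k\}$. On $E$, both diameters exceed $k$ for large $n$, so the other endpoint lies outside this set. Now $G_n$ and $G_n'$ are obtained from $G_k$ and $G_k'$ by attaching the trace $T_n$ of $X_k,\dots,X_n$ at the single vertex $X_k$. Writing $e(F)$ for the largest distance from $X_k$ in a graph $F$, we get
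\[
  \diam(G_n)=e(G_k)+e(T_n)
  \qquad\text{and}\qquad
  \diam(G_n')=e(G_k')+e(T_n)
\]
for large $n$, which proves the claim. Thus $\PP(\xi_n=1)$ converges, and by \eqref{eq:telescope} its limit is at least $c$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

The lower bound $\Delta^{-2m-1}/4$ from Section~\ref{sec:main} is crude. Theorem~\ref{thm:constant} is the one to use in large dimensions, where $c=1-O(1/d)$ by \cite[Lemma A.5]{GKP}. Similarly, our proof of Theorem~\ref{thm:accuracy} does not give the rate $K=O(\varepsilon^{-2})$ obtained in \cite{GKP} for $\ZZ^d$.

Proposition~\ref{prop:early} uses nothing about the walk except that $(w_i)$ is stationary with finite mean, so it holds for any process on a graph with nearest-neighbour steps and this property. For the SRW, however, $\EE[w_0]<\infty$ is equivalent to strong transience. The method therefore does not decide whether the source can be located in $\ZZ^3$ or $\ZZ^4$, as asked in \cite[Question 4.1]{GKP}.

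\end{document}
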